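\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Exact Pile-Up Correction for the Substructure of Boosted Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pile-up corrections remove the average soft energy from a jet, but the fluctuations of this energy still bias non-linear substructure observables. We show that for Poisson pile-up the complementary cone method has an exact version, in which the control sample is overlaid on the event with negative probability. It is unbiased for arbitrary observables at any level of pile-up, it is the only such correction, and its variance is given by an explicit series.

For the mass and the common jet shapes, the variance agrees at leading order with linear error propagation up to a threshold. For the mass and a large control sample the threshold is $\av{\Delta M^2}=4.91M^2$, and this constant is the best possible. Beyond it the same resolution is kept with a bias that is exponentially small in the inverse variance of the pile-up, which is also optimal.
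\end{abstract}

\section{Introduction}\label{int}

A highly boosted W, Z, Higgs boson or top quark is recognised by the pattern of energy inside a single jet. At the LHC this pattern is overlaid by the products of many unrelated collisions, known as Multiple Interactions (MI) or pile-up. Pile-up both shifts and smears a substructure observable. In the mean over a large sample the smearing averages out, whereas any shift that survives the correction remains as a systematic error.

Duchovni's review~\cite{review} describes a correction that is taken directly from the data, the complementary cone method~\cite{alon}. It is a first-order correction, and for the jet mass it requires $\Delta M\ll M$. Later methods cope with much more pile-up. To our knowledge, however, exactly unbiased corrections have been given only for additive observables and for low-order energy correlators.

Here we remove the restrictions on both the observable and the amount of pile-up. Let $v$ denote the variance of the pile-up energy in the jet. Even a perfect subtraction of the mean pile-up generally leaves a bias of order $v$. The results below improve on this as follows.
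\begin{itemize}
\item For Poisson pile-up there is exactly one correction, built from the event and a control sample, that has zero bias. The observable may include clustering, grooming and cuts (Theorems~\ref{main} and~\ref{hist}).
\item For the usual jet shapes this correction costs nothing in resolution at leading order in $v$, up to a threshold in the mean pile-up. For the mass, the observed r.m.s.\ value may be up to 2.43 times the true one. Above the threshold the bias can be made $e^{-c/v}$ at the same resolution. Neither the threshold nor the form of this bound can be improved (Theorems~\ref{shape} and~\ref{sharp}).
\item Without the Poisson assumption, iterating the complementary cone still drives the bias of these shapes to zero, however large the background (Theorem~\ref{iter}).
\end{itemize}
All results are analytic. We have run no simulations.

Section~\ref{old} recalls the existing corrections. The exact correction is constructed in section~\ref{neg} and is applied to jet shapes in section~\ref{obs}. Backgrounds of unknown law are treated in section~\ref{cone}, and section~\ref{con} contains concluding remarks.

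\section{Existing Corrections of MI effects}\label{old}

We describe only what is needed for comparison. A full review is given in~\cite{soyezrev}.

\subsection{Complementary Cone and Area Subtraction}
In the complementary cone method~\cite{alon} the particles found at $90^\circ$ in azimuth from the jet are rotated onto it, and the resulting change in the observable estimates the pile-up shift. For the mass the shift is fitted by $p_0+p_1/M$~\cite{review}. Area subtraction~\cite{area} removes a uniform energy density from the jet. Its extension to shapes~\cite{shapesub} is a Taylor expansion in that density. The authors of~\cite{shapesub} note two limitations: fluctuations inside the jet are not corrected, and in their $WW$ sample the expansion fails for planar flow above about 15 pile-up collisions. Leading fluctuation corrections are known for moments of fragmentation functions~\cite{ffm}.

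\subsection{Grooming and Particle-Level Methods}
Trimming, pruning and filtering discard soft parts of the jet. Constituent subtraction~\cite{cs}, SoftKiller~\cite{sk} and PUPPI~\cite{puppi} remove or rescale individual particles, and neural networks have been trained for the same purpose~\cite{ml}. These methods aim at good jet-by-jet resolution. Their residual bias is tuned and measured in simulation.

\subsection{Corrections of Averages}
For an additive observable the background cancels in suitable differences of cumulants~\cite{cumul}. The two-point energy correlator is corrected by combining pairs from the jet and from two background cones~\cite{eec}. These are the closest predecessors of our method. Unfolding~\cite{omni} applies to general observables, but it uses simulated hard events and a regularisation, and it is not unbiased in a finite sample.

\subsection{Related Ideas in Other Fields}
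Cancelling noise by adding a formally negative amount of it is an old idea. It underlies the Good--Toulmin estimator~\cite{gt} and simulation--extrapolation~\cite{simex}. It also underlies probabilistic error cancellation in quantum computing~\cite{pec}, which has an exponential cost like that of section~\ref{cuts}. Our variance bound is of Bhattacharyya's type~\cite{bhat}, and we obtain it from an identity of Last and Penrose~\cite{lp}. The frequency cut-off in section~\ref{shapes} is a standard device of deconvolution, and the series in section~\ref{cone} is the iterated bootstrap~\cite{boot}.

\section{The Negative Overlay}\label{neg}

\subsection{The Model}\label{model}
A \emph{configuration} $X$ is a finite collection of particles. We write $X+Z$ for the union of two configurations and $|X|$ for the total energy, in units of a typical jet energy. The observed event is $X=S+B$. The hard event $S$, which includes its own underlying event, is unknown and arbitrary. Averages $\av{\cdot}$ and variances are taken at fixed $S$.

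The pile-up $B$ is the union of a list $\cB$ of independent, identically distributed \emph{clusters} $Y$ of bounded energy. Their number is Poisson distributed with mean $\mu$. We write $\nu$ for $\mu$ times the law of one cluster. The \emph{control sample} $\cC$ is an independent list of the same kind with intensity $a\nu$, where $a>0$ is known. We set
\[
\kappa=1+1/a .
\]
The model has two uses.
\begin{itemize}
\item A cluster may be a whole minimum-bias collision, with $\cC$ drawn from a library of single collisions. Nothing is then assumed about correlations inside a collision, and $a$ can be large.
\item A cluster may be one particle, with $\cC$ the content of the two complementary cones rotated onto the jet, so that $a=2$. This neglects correlations between particles and radiation of the hard event into the cones. In return, $\nu$ may be unknown and may change from event to event, provided it is symmetric in azimuth.
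\end{itemize}

An \emph{observable} is a measurable function $F$, defined on a set of configurations that is closed under the addition of particles. We require only that for each $S$ the value $|F(S+Z)|$ grows at most exponentially with $|Z|$. No smoothness is needed, so any bounded output of a complete analysis qualifies. The response of $F$ to one cluster is
\[
D_YF(X)=F(X+Y)-F(X).
\]
These operators commute. For a list $A$ of $\#A$ clusters we put $D_A=\prod_{Y\in A}D_Y$, and we abbreviate $D_{Y_1}\cdots D_{Y_k}$ to $D^k$. The letters $K$ and $c$ denote positive constants that may change from line to line.

\subsection{The Correction}
If each control cluster were added to the event with probability $p$, the mean value of $F$ would be $\prod_{Y\in\cC}(1+pD_Y)F(X)$. The choice $p=1/a$ doubles the pile-up. We take $p=-1/a$ and define
\begin{equation}\label{hat}
\widehat F(X,\cC)=\prod_{Y\in\cC}\Big(1-\frac{D_Y}{a}\Big)F(X)
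=\sum_{A\subset\cC}\Big(-\frac1a\Big)^{\#A}D_AF(X).
\end{equation}
This is a finite sum with no adjustable parameter. Its variance will be expressed through
\begin{equation}\label{V}
V_\kappa[F]=\sum_{k\ge1}\frac{\kappa^k}{k!}\int\big[D^kF(S)\big]^2\,d\nu(Y_1)\cdots d\nu(Y_k).
\end{equation}

\begin{theorem}\label{main}
Let $F$ be any observable.
\begin{enumerate}
\item[(i)] $\av{\widehat F}=F(S)$ for every $S$ and every $\nu$.
\item[(ii)] $\Var\widehat F=V_\kappa[F]<\infty$.
\item[(iii)] No other function of $X$ and the unordered list $\cC$ has property (i).
\item[(iv)] Fix $\nu$. Let $T$ be any function of $X$ and of auxiliary random data independent of $S$ and $B$. If its mean $G(S)=\av T$ exists for all $S$, then $\Var T\ge V_1[G]$.
\end{enumerate}
In particular, as $a\to\infty$ the variance of $\widehat F$ tends to the smallest value possible for an unbiased correction, even one that knows $\nu$.
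\end{theorem}

\begin{proof}
(i) Let $\Lambda=\int d\nu(Y)\,D_Y$. For a Poisson list of intensity $\nu$, the sum of $D_A$ over all sub-lists of length $j$ has mean $\Lambda^j/j!$. Since $F(S+B)=\sum_{A\subset\cB}D_AF(S)$ and the two lists are independent,
\[
\av{\widehat F}=\sum_{i,j\ge0}\frac{\Lambda^i}{i!}\Big(-\frac1a\Big)^j\frac{(a\Lambda)^j}{j!}F(S)
=\sum_{k\ge0}\frac{(1-1)^k}{k!}\Lambda^kF(S)=F(S).
\]
The growth condition gives $|D^kF(S)|\le K^{k+1}$, so all sums converge absolutely.

(ii) We use Theorem~1.1 of~\cite{lp}. It states that a square-integrable function $f$ of a Poisson process of intensity $\lambda$ satisfies
\begin{equation}\label{fock}
\Var f=\sum_{k\ge1}\frac1{k!}\int\av{D_{y_1}\cdots D_{y_k}f}^2\,d\lambda(y_1)\cdots d\lambda(y_k),
\end{equation}
where $D_y$ is the change caused by adding the point $y$. Regard $(\cB,\cC)$ as one Poisson process with two kinds of points. The function $\widehat F$ grows at most exponentially with the number of points, so it is square integrable.

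Adding $Y$ to $\cB$ changes $\widehat F$ by $\widehat{D_YF}$, and adding it to $\cC$ changes $\widehat F$ by $-\widehat{D_YF}/a$. By (i), a $k$-fold difference with $j$ points in $\cC$ therefore has mean $(-1/a)^jD^kF(S)$. Summing over the two kinds of each point in~\eqref{fock} gives the factor $(1+a\cdot a^{-2})^k=\kappa^k$.

(iii) Let $t(X,\cC)$ be the difference of two such functions. We show that $t=0$ by induction on the length of $\cC$. Suppose that $\cC_0$ contains the distinct clusters $Y_i$ with multiplicities $n_i$, and take $\nu=\sum_i\lambda_i\delta_{Y_i}$. Then $e^{(1+a)\sum\lambda_i}\av t$ is an absolutely convergent power series that vanishes for all $\lambda_i>0$. Its coefficient of $\prod\lambda_i^{n_i}$ is a positive multiple of $t(S,\cC_0)$, plus multiples of values of $t$ on shorter control lists. The latter vanish by induction, and they are absent if $\cC_0$ is empty. Hence $t(S,\cC_0)=0$ for every $S$.

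(iv) We may assume that the variance is finite. Averaging $T$ over the auxiliary data gives a function $\overline T(X)$ with the same mean and no larger variance. Apply~\eqref{fock} to $\overline T(S+B)$ and use $\av{D^k\overline T(S+B)}=D^kG(S)$.
\end{proof}

The value $\widehat F$ may lie outside the physical range of $F$, and it is not the value of $F$ on any corrected event. Part (iv) shows that a corrected event cannot do the same job. Let $p_T$ be the scalar transverse momentum in a fixed region. If a method returns an event whose $p_T$ is unbiased for all $S$, then its $p_T^2$ is too large on average by at least $V_1[p_T]=\int p_T(Y)^2d\nu$.

The lower bounds allow any particle to belong to the hard event, so they do not restrict the use of vertex information. Parts (i) and (ii) hold with such information as well. One may, for example, take $F$ to be an observable computed after PUPPI. Then $\av{\widehat F}$ is exactly what the same procedure would return without pile-up.

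\subsection{Cuts and Histograms}\label{cuts}
If $F$ is the indicator of a histogram bin, \eqref{hat} undoes the smearing of a distribution as well as its shift. This can require very many events, but in the worst case no method needs fewer.

\begin{theorem}\label{hist}
Let $0\le F\le1$. The average of $\widehat F$ over $n$ independent events estimates the pile-up-free mean of $F$ with r.m.s.\ error at most $e^{2\kappa\mu}/(2\sqrt n)$. Conversely, for each $\mu$ there are $\nu$ and $F$ such that every estimator, biased or not, has r.m.s.\ error at least $c\min(1,e^{2\mu}/\sqrt n)$ for some distribution of hard events. Here $c$ is an absolute constant.
\end{theorem}

\begin{proof}
Since $|D^kF|\le2^{k-1}$, we have $V_\kappa[F]\le(e^{4\kappa\mu}-1)/4$. The variance of $F(S)$ over hard events adds at most $1/4$.

For the converse, let all clusters be copies of one particle, let $S$ consist of $j$ such copies, and let $F$ indicate that $j$ is even. Write $\pi_\lambda$ for the Poisson law of mean $\lambda$. With $\lambda=\mu^2+1$ and $0<t\le1/2$, consider the two laws
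\[
\pi_\lambda(j)\big[1\pm t\big((-1)^j-e^{-2\lambda}\big)\big].
\]
Their means of $F$ differ by $t(1-e^{-4\lambda})\ge t/2$. The observed multiplicity $m$ has the laws $\pi_{\lambda+\mu}(m)(1\pm x_m)$, where
\[
x_m=t\Big[\Big(\frac{\mu-\lambda}{\mu+\lambda}\Big)^m-e^{-2\lambda}\Big].
\]
Because $(\sqrt{1+x}-\sqrt{1-x})^2\le2x^2$, their squared Hellinger distance is at most
\[
2\sum_m\pi_{\lambda+\mu}(m)x_m^2\le2t^2e^{-4\lambda\mu/(\lambda+\mu)}\le2t^2e^{4-4\mu}.
\]
Choose $t=\min\big(1/2,\,e^{2\mu-2}/(4\sqrt n)\big)$. For $n$ events the squared Hellinger distance is then at most $1/8$, and the total variation distance is below $1/2$. Under one of the two laws, any estimator therefore errs by at least $t/4$ with probability at least $1/4$.
\end{proof}

\section{Jet Shape and Jet Substructure Observables}\label{obs}

The usual shapes, and their moments, are far cheaper to correct than this worst case. From here on, the jet is the content of a bounded region of the rapidity--azimuth plane. The region and any reference axes are taken to be independent of the pile-up. Theorem~\ref{main} did not need this assumption. We measure the fluctuations of the pile-up and of the control sample together by
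\[
v=\kappa\int|Y|^2d\nu ,
\]
and assume $v\le1$. Small $v$ means that the pile-up is finely grained. Its mean may still be large.

\subsection{Energy Correlators}\label{poly}
An \emph{energy polynomial} $Q$ of degree $d$ is a finite sum of expressions
\[
\sum_{i_1,\dots,i_m\in X}E_{i_1}\cdots E_{i_m}\,\omega(p_{i_1},\dots,p_{i_m}),\qquad m\le d,
\]
with bounded kernels $\omega$. Examples are $M^2$, a bin of an unnormalised $d$-point energy correlator, and the unnormalised energy flow polynomials~\cite{efp}.

The difference $D_AQ(S)$ consists of those terms of $Q(S+\sum_{Y\in A}Y)$ that contain a particle from every cluster of $A$. Hence
\begin{equation}\label{DQ}
D_AQ=0\quad\text{if }\#A>d,\qquad
|D_AQ(S)|\le K\prod_{Y\in A}|Y|(1+|Y|)^d .
\end{equation}
The series~\eqref{hat} and~\eqref{V} thus stop at order $d$. To obtain $\widehat Q$, one evaluates $Q$ on the jet together with the control sample, and multiplies each term by $-1/a$ for every \emph{distinct} control cluster in it. With $P$ denoting four-momentum, this gives for instance
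\[
\widehat{M^2}=\Big(P_X-\frac1a\sum_{Y\in\cC}P_Y\Big)^2-\frac{\kappa}{a}\sum_{Y\in\cC}P_Y^2 .
\]

\subsection{Width, Planar Flow, Angularity and N-subjettiness}\label{shapes}
Most shapes have a denominator. Let $L(X)$ be an additive vector with $|L(X)|^2\le K_L|X|^2$, whose values lie in a closed convex cone $\Omega$. Let $\Omega^*$ be the set of $u$ with $u\cdot x\ge0$ for all $x\in\Omega$. We call $F$ a \emph{Laplace shape} if
\begin{equation}\label{lap}
F(X)=Q(X)\int_{\Omega^*}e^{-u\cdot L(X)}\,dw(u),
\end{equation}
where $Q$ is an energy polynomial and $w$ is a positive measure of at most polynomial growth. If $x\in\Omega$ is at distance at least $\delta$ from the boundary, then
\begin{equation}\label{dist}
u\cdot x\ge\delta|u|\qquad\text{for all }u\in\Omega^*.
\end{equation}
So $F$ is an observable on the configurations for which $L(X)$ is interior to $\Omega$.

For a positive additive quantity $\ell$, and for an additive vector $P$ in the forward light cone,
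\begin{align*}
\ell^{-\alpha}&=\frac1{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}e^{-u\ell}\,du &&(\alpha>0),\\
(P^2)^{-\alpha}&=c_\alpha\int_{u^0>|\vec u|}(u^2)^{\alpha-2}e^{-u\cdot P}\,d^4u &&(\alpha>1).
\end{align*}
The second line uses Minkowski products and follows from Lorentz invariance and scaling. Products of Laplace shapes are again Laplace shapes. The class therefore contains the following observables and all their positive integer powers.
\begin{itemize}
\item The mass $M=(P^2)^2(P^2)^{-3/2}$, and the angularities, which are additive quantities divided by $M$. Here $L=P$.
\item The width, the normalised energy correlators and the normalised energy flow polynomials. Here $L$ is the scalar $p_T$.
\item The planar flow $4\det I/(\operatorname{Tr}I)^2$, where the normalisation of the tensor $I$ cancels and $L$ is its unnormalised trace.
\item The N-subjettiness ratios $\tau_N/\tau_{N-1}$, where $L$ is the unnormalised $\tau_{N-1}$.
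\end{itemize}

No sum over subsets is needed to evaluate $\widehat F$. Put $g=u\cdot L$. Under the integral in~\eqref{lap} one proceeds as in section~\ref{poly}, with an overall factor $e^{-g(X)}$. Each control cluster that occurs in a term now receives the factor $-e^{-g(Y)}/a$, and each of the others receives $1+(1-e^{-g(Y)})/a$.

The resolution is governed by the mean pile-up $b=\kappa\av{L(B)}$ and by the number
\begin{equation}\label{gamma}
\gamma_*=\min_{x>0}\frac{2x}{(1-e^{-x})^2}=4.91\ldots,
\end{equation}
where the minimum is attained at $x_*=1.256\ldots$.

\begin{theorem}\label{shape}
Let $F$ be a Laplace shape and let $\delta>0$.
\begin{enumerate}
\item[(a)] If $L(S)-b/\gamma_*$ lies in $\Omega$ at distance at least $\delta$ from the boundary, then the unbiased correction satisfies
\begin{equation}\label{lin}
\Var\widehat F=\kappa\int\big[D_YF(S)\big]^2d\nu+O(v^2).
\end{equation}
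\item[(b)] Let $b$ be arbitrary, and let $L(S)$ be at distance at least $\delta$ from the boundary. Define $F_U$ by restricting~\eqref{lap} to $|u|\le U=\delta/(K_Lv)$. Then $\Var\widehat{F_U}$ is also given by the right side of~\eqref{lin}, and
\[
\big|\av{\widehat{F_U}}-F(S)\big|\le K\exp\Big(-\frac{\delta^2}{2K_Lv}\Big).
\]
\end{enumerate}
The constants depend only on $F$, on $\delta$, and on upper bounds for $|S|$ and the cluster energy. In particular, they do not depend on $\mu$.
\end{theorem}

The first term of~\eqref{lin} is of order $v$. It is ordinary linear error propagation, that is, the smearing that remains when the mean pile-up is subtracted. For a scalar denominator $\ell$, the condition in (a) reads $\kappa\av{\ell(B)}<\gamma_*\,\ell(S)$.

\begin{proof}
Let $\|H\|^2$ be the sum of the terms with $k\ge2$ in $V_\kappa[H]$. This defines an $L^2$ seminorm. With $e_u=e^{-g}$, Minkowski's inequality gives $\|F\|\le\int\|Qe_u\|\,dw(u)$.

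One difference acts on the integrand as
\[
D_Y(Qe_u)=e_u\big[e^{-g(Y)}D_YQ+(e^{-g(Y)}-1)Q\big].
\]
Iterating this, with $A$ running over the sub-lists of $Y_1,\dots,Y_k$, we obtain
\begin{equation}\label{prod}
D^k(Qe_u)(S)=e^{-g(S)}\sum_{\#A\le d}D_AQ(S)\prod_{Y_i\in A}e^{-g(Y_i)}\prod_{Y_i\notin A}\big(e^{-g(Y_i)}-1\big).
\end{equation}
Put $h=\kappa\int(1-e^{-g(Y)})^2d\nu$, and recall that $g\ge0$. By~\eqref{DQ}, the norm of~\eqref{prod} in $L^2((\kappa\nu)^k)$ is at most
\[
Ke^{-g(S)}\sum_{j\le\min(d,k)}\binom kj v^{j/2}h^{(k-j)/2}.
\]
Square this, write $k=j+m$, and use $\binom kj^2/k!\le(m+1)^d/m!$. The result is
\begin{align*}
\|Qe_u\|^2&\le Ke^{-2g(S)}\sum_{j\le d}\ \sum_{m\ge\max(0,2-j)}v^j(m+1)^d\frac{h^m}{m!}\\
&\le K(v+h)^2(1+h)^d\,e^{h-2g(S)} .
\end{align*}
The inequality $1-e^{-x}\le x$ and the definition~\eqref{gamma} give two bounds on $h$:
\begin{equation}\label{h}
h\le K_Lv|u|^2,\qquad h\le 2\,u\cdot b/\gamma_* .
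\end{equation}
Using the first in the prefactor,
\begin{equation}\label{key}
\|Qe_u\|\le Kv\,(1+|u|)^{d+2}\exp\big(h/2-u\cdot L(S)\big).
\end{equation}

(a) By the second bound in~\eqref{h} and by~\eqref{dist}, the exponent in~\eqref{key} is at most $-\delta|u|$. Integration over $u$ gives $\|F\|\le Kv$. The term with $k=1$ in~\eqref{V} is the first term of~\eqref{lin}.

(b) For $|u|\le U$ the first bound in~\eqref{h} gives $h\le\delta|u|$. The exponent in~\eqref{key} is then at most $-\delta|u|/2$, so $\|F_U\|\le Kv$. By Theorem~\ref{main}(i) the bias is $F_U(S)-F(S)$, whose size is at most $K\int_{|u|>U}e^{-\delta|u|}dw\le Ke^{-\delta U/2}$. Finally, \eqref{prod} with $k=1$ gives
\[
|D_YF(S)|\le K|Y|,\qquad |D_Y(F-F_U)(S)|\le K|Y|e^{-\delta U/2}.
\]
The terms with $k=1$ for $F$ and for $F_U$ therefore differ by at most $Kve^{-\delta U/2}=O(v^2)$.
\end{proof}

\subsection{The Jet Mass}\label{mass}
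Let $P$ and $M>0$ refer to the hard jet, and let $\Delta M^2$ be the increase of $M^2$ due to pile-up. If $b'$ is a forward vector with $2P\cdot b'<M^2$, then $P-b'$ is forward and time-like, since in the rest frame of $P$ we have $b'_0+|\vec b'|\le2b'_0<M$. Also $\av{\Delta M^2}\ge2P\cdot\av{P_B}$. Theorem~\ref{shape}(a) therefore applies to the mass and the angularities whenever
\begin{equation}\label{thr}
\kappa\av{\Delta M^2}<\gamma_*M^2 .
\end{equation}
This replaces the condition $\Delta M\ll M$. The observed r.m.s.\ mass may reach $2.06M$ with two complementary cones, and $2.43M$ with a large control sample.

We now show that both parts of Theorem~\ref{shape} are optimal. Let all clusters be copies of one massless particle $Y$ of fixed direction, with $2P\cdot P_Y=\epsilon M^2$, and let $\mu=\gamma/\epsilon$. Then $\av{\Delta M^2}=\gamma M^2$, and at fixed $\gamma$ the variance $v$ is proportional to $\epsilon$.

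In this example an ideal subtraction of the mean pile-up four-momentum returns $M\sqrt{1+\epsilon(N-\mu)}$, where $N$ is the number of pile-up particles and a negative square is set to zero. Its bias is $-M\gamma\epsilon/8+o(\epsilon)$. Theorem~\ref{shape} reduces this to zero for $\kappa\gamma<\gamma_*$, and to $O(e^{-c/\epsilon})$ for every $\gamma$.

\begin{theorem}\label{sharp}
In this example fix $\gamma>\gamma_*$. There are $K,c>0$ such that the following holds for all small $\epsilon$. If a mass correction $T$, as in Theorem~\ref{main}(iv), has a bias of at most $Me^{-K/\epsilon}$ on each of the jets $S+jY$ with $0\le j\le\mu$, then its variance on $S$ is at least $M^2e^{c/\epsilon}$.
\end{theorem}

\begin{proof}
The mass of $S+jY$ is $M\sqrt{1+\epsilon j}$. The identity
\[
\sqrt x=\frac1{\sqrt{4\pi}}\int_0^\infty(1-e^{-sx})s^{-3/2}ds
\]
gives, for $k\ge1$,
\[
|D_Y^kM(S)|=\frac M{\sqrt{4\pi}}\int_0^\infty s^{-3/2}e^{-s}(1-e^{-s\epsilon})^kds
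\ \ge\ cM\epsilon^{3/2}e^{-x_*/\epsilon}f^k .
\]
Here $f=1-e^{-x_*}$, and we have kept only $x_*/\epsilon\le s\le x_*/\epsilon+1$.

Put $z=\mu f^2=2x_*\gamma/(\gamma_*\epsilon)$ and $k=\lfloor z\rfloor\le\mu$. For a large enough $K$ we then have $2^kMe^{-K/\epsilon}\le|D_Y^kM(S)|/2$. The mean response $G$ of the correction thus obeys $|D_Y^kG(S)|\ge|D_Y^kM(S)|/2$. Keep only the $k$-th term of $V_1[G]$ and use Stirling's bound $z^k/k!\ge ce^z/\sqrt z$. This gives
\[
\Var T\ge cM^2\epsilon^3e^{-2x_*/\epsilon}\frac{z^k}{k!}
\ge cM^2\epsilon^{7/2}\exp\Big[\frac{2x_*}{\epsilon}\Big(\frac\gamma{\gamma_*}-1\Big)\Big].\qedhere
\]
\end{proof}

\subsection{Energy Correlation Ratios}
The two-prong taggers $C_2$, $D_2$ and $N_2$~\cite{ecf} have a quadratic denominator. Let
\[
q(X,X')=\sum_{i\in X,\,j\in X'}p_{T,i}\,p_{T,j}\,\Delta R_{ij}^\beta,\qquad q(X)=q(X,X),
\]
with $0<\beta\le2$. Each tagger has the form $F=Q/q^\alpha$, where $\alpha$ is a positive integer and $Q$ is an energy polynomial with transverse momenta in place of energies. For $q(S)>0$ define $\epsilon(Y)=2q(S,Y)/q(S)$, the first-order relative change of $q$.

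\begin{theorem}\label{ratio}
For such an $F$, equation~\eqref{lin} holds whenever
\[
\kappa\int\epsilon(Y)\,d\nu\le\gamma<\frac{27}{4e}=2.48\ldots .
\]
The implied constant depends only on $F$, $S$, $\gamma$ and the bound on the cluster energy.
\end{theorem}

\begin{proof}
We continue $F$ to complex particle weights and bound its differences by Schwarz's lemma. Since $q(S)>0$, the jet has particles in at least two directions, and so $c\,p_T(Y)\le\epsilon(Y)\le Kp_T(Y)$. Clusters with $\epsilon(Y)=0$ may thus be ignored. Choose $\theta<1$ with $4e\gamma<27\theta^3$. Given $Y_1,\dots,Y_k$, put $\epsilon_i=\epsilon(Y_i)$, $r_i=\theta/(k\epsilon_i)$ and
\[
f(z)=F\Big(S+\sum_iz_iY_i\Big),
\]
where $z_i$ multiplies the weights of the particles in $Y_i$.

We first bound the denominator for $\operatorname{Re}z_i>-r_i$. By Schoenberg's theorem~\cite{schoen}, $q\le0$ on real weights that sum to zero. So $q$ has exactly one positive direction, like the Minkowski form. As for four-vectors, if $q(X)>0$ then $q(X,W)^2\ge q(X)q(W)$ for every real $W$. Consequently
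\[
|q(X+iW)|^2=\big(q(X)-q(W)\big)^2+4q(X,W)^2\ge q(X)^2 .
\]
Write the real part of the argument of $F$ as $X=S-Z_-+Z_+$, separating the negative and positive $\operatorname{Re}z_i$. The choice of $r_i$ gives $2q(S,Z_-)\le\theta q(S)$. Hence $S-Z_-$ lies in the same cone as $S$, and $q(S-Z_-)\ge(1-\theta)q(S)$. The vector $Z_+$ lies in the closure of this cone, so adding it cannot decrease $q$. Thus $|q|\ge(1-\theta)q(S)$, and $f$ is holomorphic on the product of the half-planes.

Map each half-plane to the unit disc by
\[
\zeta=\frac{z+r-\sqrt{r(r+1)}}{z+r+\sqrt{r(r+1)}} .
\]
The points $z=0,1$ go to $\zeta=\mp\rho$, where $0<\rho<1$ and $r=(1-\rho)^2/(4\rho)$. If $|\zeta|\le\theta$ or $z\in\{0,1\}$, then $|z|\le K(1+r)$. When this holds for every variable, $\sum_i|z_i|\epsilon_i\le Kk$ and hence $|f|\le Kk^d$.

For a function of one variable that is bounded by $m$ on this set, the difference between $z=1$ and $z=0$ is at most $2m\rho/\theta$. For $\rho\le\theta$ this is Schwarz's lemma applied to the odd part in $\zeta$, and for $\rho>\theta$ it is trivial. Applying it to each variable in turn gives
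\[
|D^kF(S)|\le Kk^d\prod_i\frac{2\rho_i}{\theta}.
\]
Now $r(2\rho)^2=\rho(1-\rho)^2\le4/27$, and also $2\rho\le1/(2r)$. So $\kappa\int(2\rho/\theta)^2d\nu$ is at most $4k\gamma/(27\theta^3)$, and also at most $Kk^2v$. Use the second bound for two of the clusters and the first for the rest. Since $k^k/k!\le e^k$, the terms with $k\ge2$ in~\eqref{V} sum to at most
\[
Kv^2\sum_{k\ge2}k^{2d+2}\Big(\frac{4e\gamma}{27\theta^3}\Big)^{k-2}=O(v^2).\qedhere
\]
\end{proof}

We do not claim that the constant $2.48$ is optimal.

\section{The Iterated Complementary Cone}\label{cone}

Some backgrounds, such as that of a heavy-ion collision, are not a Poisson sum of clusters that can be sampled separately. Assume now only that $B$ is independent of $S$ and that $|B|$ has finite moments. Let $B_1,\dots,B_J$ be independent copies of $B$, for example cones from other events recorded under the same conditions. Define
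\begin{equation}\label{FJ}
F_J=F(X)+\sum_{j=1}^J(-1)^jD_{B_1}\cdots D_{B_j}F(X).
\end{equation}
The term with $j=1$ is the shift measured by the complementary cone method.

\begin{theorem}\label{iter}
For an energy polynomial of degree $d$, the correction $F_d$ is exactly unbiased. For a Laplace shape,
\[
\av{F_J}-F(S)=O(J^{-\theta})\qquad\text{as }J\to\infty
\]
for every $\theta>0$ such that $L(S)-\theta\av{L(B)}$ is interior to $\Omega$. Such a $\theta$ always exists. For the mass, any $\theta<M^2/\av{\Delta M^2}$ is allowed.
\end{theorem}

\begin{proof}
Let $\Delta=\av{D_B}$ be the averaged difference operator, and put $k=J+1$. Then
\[
\av{F_J}=(1+\Delta)\sum_{j=0}^J(-\Delta)^jF(S)=F(S)-(-\Delta)^kF(S).
\]
The first claim follows from~\eqref{DQ}.

For the second, put $\chi=\av{e^{-g(B)}}$. Jensen's inequality gives $\chi\ge e^{-u\cdot\av{L(B)}}$. For any $p>1$, H\"older's inequality gives $\av{(1+|B|)^{d+1}e^{-g(B)}}\le K\chi^{1-1/p}$. Averaging~\eqref{prod} and using~\eqref{DQ}, we find
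\[
|\Delta^k(Qe_u)(S)|\le Ke^{-g(S)}\sum_{j\le d}k^j\chi^{j(1-1/p)}(1-\chi)^{k-j}.
\]
For $k>2d$ we have $(1-\chi)^{k-j}\le e^{-k\chi/2}\le K(k\chi)^{-j-\theta}$. The right side is therefore at most
\[
Kk^{-\theta}\exp\Big(-u\cdot\big[L(S)-(\theta+d/p)\av{L(B)}\big]\Big).
\]
For large $p$ the vector in square brackets is interior to $\Omega$, and the integral over $u$ converges by~\eqref{dist}. The statement about the mass follows in the same way as~\eqref{thr}.
\end{proof}

This theorem concerns the bias only. It gives no bound on how the variance grows with $J$.

\section{Conclusion}\label{con}

For Poisson pile-up, the control sample of the complementary cone method contains enough information to remove the bias of any substructure observable, and~\eqref{hat} is the only way to do so. For the mass and the common shapes the exact correction keeps the leading-order resolution of ordinary subtraction until the pile-up contribution is almost five times that of the jet. Beyond this point an exponentially small bias is sufficient, and in general necessary, to keep that resolution.

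The gain is in the bias of means, moments and correlators. We do not claim a better jet-by-jet resolution than that of methods which accept a bias or use tracking, and Theorem~\ref{hist} shows that arbitrary histograms cannot be corrected at large $\mu$ with a realistic number of events, unless something is assumed about the hard process. The size of the $O(v^2)$ terms under LHC conditions, and the sensitivity to an imperfect control sample, remain to be studied with simulation and data.

\end{document}
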